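\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\G}{\mathbb G}
\newcommand{\Hb}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\Pb}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\DG}{\mathfrak P_{\mathrm{Digraphs}}}
\newcommand{\walk}[1]{\xrightarrow{\,#1\,}}

\title{Submaximal Digraphs via Shortest Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodirsky and Starke proved that, among finite digraphs ordered by primitive positive constructability, the lower covers of a single edge are the transitive tournament on three vertices and the directed cycles of prime length, and that everything strictly below the edge lies below one of them. We give a short and self-contained proof. The required construction is read off from one shortest walk in the digraph. The proof uses no cores, constants, or free structures, and no structure theory of Maltsev digraphs.
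\end{abstract}

\section{Introduction}

Every finite digraph $\G$ gives rise to a \emph{constraint satisfaction problem} (CSP), which asks whether an input digraph maps homomorphically to $\G$. Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk} showed that each such problem is in P or NP-complete. A finer comparison is provided by \emph{primitive positive constructions} (pp-constructions): if $\G$ pp-constructs $\Hb$, written $\G\leq\Hb$, then the CSP of $\Hb$ reduces to the CSP of $\G$ in logarithmic space~\cite{BOP}. The resulting poset of finite digraphs, $\DG$, is the subject of Starke's dissertation~\cite{Starke}.

Let $\Pb_k$ be the directed path with $k$ edges, $\C_n$ the directed cycle with $n$ edges, and $\T_3$ the transitive tournament on three vertices. The top of $\DG$ is the loop $\C_1$, and its only lower cover is the edge $\Pb_1$. A digraph is \emph{submaximal} if it is maximal among the digraphs strictly below $\Pb_1$. The dissertation treats several classes of digraphs in separate chapters. We are concerned with the theorem that it calls its main result in the chapter on submaximal digraphs, first published in~\cite{BS}; see Figure~\ref{fig:top}.

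\begin{theorem}[{\cite[Theorem~3.1]{Starke}}]\label{thm:main}
Every finite digraph $\G$ with $\Pb_1\not\leq\G$ pp-constructs $\T_3$ or pp-constructs $\C_p$ for some prime $p$. The digraphs $\T_3,\C_2,\C_3,\C_5,\dots$ represent pairwise distinct submaximal elements of $\DG$, and there are no others.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.3]
\node (top) at (2,2) {$\C_1$};
\node (edge) at (2,1) {$\Pb_1$};
\node (a) at (0,0) {$\T_3$};
\node (b) at (1,0) {$\C_2$};
\node (c) at (2,0) {$\C_3$};
\node (d) at (3,0) {$\C_5$};
\node (e) at (4,0) {$\cdots$};
\draw (top)--(edge);
\foreach \n in {a,b,c,d,e} \draw (edge)--(\n);
\end{tikzpicture}
\caption{The first three levels of $\DG$.}\label{fig:top}
\end{figure}

The proof in~\cite{BS,Starke} distinguishes cases according to the polymorphisms of $\G$. It rests on the following results.
\begin{itemize}
\item The digraphs with a Maltsev polymorphism are the totally rectangular ones, and a finite totally rectangular digraph retracts to a directed path or to a disjoint union of directed cycles. Both theorems are due to Carvalho, Egri, Jackson, and Niven~\cite{CEJN}.
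\item A finite digraph with vertex set $V$ and no cyclic polymorphism of prime arity $p$ pp-constructs $\C_p$. This is shown in~\cite{BSV} with a free structure, which is a pp-power of dimension $|V|^p$.
\item One may pass to the core of $\G$ and then use constants in pp-constructions~\cite{BOP}.
\end{itemize}
Meyer and Starke~\cite{MS} later found the lower covers of $\Pb_1$ among all finite structures, using minion homomorphisms and group actions. There, every finite simple group contributes a lower cover. To recover Theorem~\ref{thm:main} from their result, one still has to show that the non-abelian groups are not needed for digraphs.

\subsection*{Contributions and Structure of the Paper}

Our proof uses none of these results. We only ask whether the loopless digraph $\G$ has a directed cycle.
\begin{itemize}
\item If it does, then rotating the shortest directed cycles gives a pp-construction of $\C_p$ of dimension $p$ (Lemma~\ref{lem:cyclic}). Nothing has to be known about the rest of $\G$.
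\item If it does not, then either $\G$ is homomorphically equivalent to a directed path, or some walk has a net length that no directed walk attains. A shortest such walk gives a pp-construction of $\T_3$ of dimension two (Lemma~\ref{lem:acyclic}).
\end{itemize}

Several ingredients come from earlier work. The formula for $\T_3$ is that of \cite[Lemma~3.4]{Starke}, with its two constants replaced by pp-definable sets. Cancelling a zigzag in a walk is the idea behind total rectangularity~\cite{CEJN}. Taking equally spaced vertices on a shortest cycle occurs, for disjoint unions of cycles, in the proof of \cite[Theorem~3.3]{Starke}. Shift-invariant relations without constant tuples are a standard tool for cyclic terms \cite[Lemma~4.4]{BK}. The criteria we use for homomorphisms to $\Pb_k$ and $\T_3$ are classical~\cite{HN}. What is new is the case distinction, and the observation that one minimal walk supplies both the zigzag and the sets that replace the constants.

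Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:easy} proves the known easy facts about the digraphs in Figure~\ref{fig:top}, and Section~\ref{sec:main} contains the two constructions and the proof of the theorem. The only result we quote is the transitivity of $\leq$, which is already needed to define $\DG$.

\section{Preliminaries}\label{sec:prelim}

A \emph{digraph} $\G=(V,E)$ consists of a finite non-empty set $V$ and a relation $E\subseteq V^2$. Loops are allowed. The path $\Pb_k$ has vertices $0,\dots,k$, the cycle $\C_n$ has vertex set $\Z_n$, and in both the edges are the pairs $(i,i+1)$. The tournament $\T_3$ is $(\{0,1,2\},<)$. A \emph{homomorphism} is an edge-preserving map, and we write $\G\to\Hb$ if there is one from $\G$ to $\Hb$. Two digraphs are \emph{homomorphically equivalent} if there are homomorphisms in both directions.

\subsection{The pp-constructability Poset}

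A \emph{pp-formula} is built from $E(x,y)$, $x\approx y$, and $\bot$ by conjunction and existential quantification. Let $\Phi(\bx,\by)$ be a pp-formula, where $\bx$ and $\by$ are $d$-tuples of variables. The \emph{$d$-th pp-power} of $\G$ given by $\Phi$ is the digraph on $V^d$ whose edges are the pairs satisfying $\Phi$ in $\G$. We write $\G\leq\Hb$ if $\Hb$ is homomorphically equivalent to a pp-power of $\G$. This relation is reflexive and transitive \cite[Corollary~3.10]{BOP}. Identifying digraphs that pp-construct each other yields the poset $\DG$.

A \emph{polymorphism} of $\G$ is a map $f\colon V^n\to V$ such that $(f(a_1,\dots,a_n),f(b_1,\dots,b_n))$ is an edge whenever all $(a_i,b_i)$ are edges. By induction on formulas, $f$ preserves every relation defined in $\G$ by a pp-formula. Hence $f$, applied coordinatewise, is a polymorphism of every pp-power of $\G$.

\subsection{Notation for Walks}

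Let $w=w_1\cdots w_n$ be a word over $\{+,-\}$. A \emph{walk of type $w$} is a sequence of vertices $a_0,\dots,a_n$ with $(a_{i-1},a_i)\in E$ whenever $w_i=+$, and $(a_i,a_{i-1})\in E$ whenever $w_i=-$. Its \emph{length} is $n$. The \emph{net length} of the word, and of the walk, is the number of letters $+$ minus the number of letters $-$. The walk is \emph{directed} if all letters are $+$, and \emph{closed} if $n\geq1$ and $a_0=a_n$. A \emph{run} of $w$ is a maximal block of consecutive equal letters.

We write $x\walk{w}y$ for the pp-formula stating that there is a walk of type $w$ from $x$ to $y$. For the empty word this is $x\approx y$. If $w$ consists of $m$ letters $+$, we also write $x\walk{m}y$.

\section{The Digraphs at the Top of the Poset}\label{sec:easy}

The two lemmata of this section are known, and the construction of $\Pb_k$ and the polymorphisms below are those of~\cite{BS,Starke}. We include the proofs to keep the paper self-contained.

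\begin{lemma}\label{lem:edge}
The following hold.
\begin{enumerate}
\item Every digraph pp-constructs $\C_1$ and $\Pb_0$.
\item Every loopless digraph with an edge pp-constructs $\Pb_1$.
\item The digraph $\Pb_1$ pp-constructs $\Pb_k$ for every $k\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use the formulas $x\approx y$ and $\bot$.

For (2), take the second pp-power given by $(x_1\approx x_2)\wedge E(y_1,y_2)$. It has an edge, and every edge leads from a constant pair to a non-constant pair. So it is homomorphically equivalent to $\Pb_1$.

For (3), take the $k$-th pp-power of $\Pb_1$ given by $E(x_1,y_k)\wedge\bigwedge_{1\le i<k}(y_i\approx x_{i+1})$. Its edges are the pairs $(0s,s1)$ with $s\in\{0,1\}^{k-1}$. Counting ones is a homomorphism to $\Pb_k$, and $i\mapsto0^{k-i}1^i$ is a homomorphism from $\Pb_k$.
\end{proof}

\begin{lemma}\label{lem:antichain}
None of the digraphs $\T_3,\C_2,\C_3,\C_5,\dots$ pp-constructs another one of them.
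\end{lemma}

\begin{proof}
Let $p$ be a prime, and let $\G$ be $\T_3$ or $\C_q$ for a prime $q\neq p$. Then $\G$ has a $p$-ary polymorphism $f$ that is invariant under permuting its arguments: the maximum for $\T_3$, and $p^{-1}(x_1+\dots+x_p)\bmod q$ for $\C_q$. Suppose that $i\mapsto h_i$ is a homomorphism from $\C_p$ to a pp-power $\Hb$ of $\G$. Applying $f$ to the $p$ edges $(h_i,h_{i+1})$ gives a loop in $\Hb$, so $\Hb\not\to\C_p$. Hence $\G\not\leq\C_p$.

Next, $x-y+z\bmod p$ is a polymorphism of $\C_p$. Suppose that $i\mapsto h_i$ is a homomorphism from $\T_3$ to a pp-power $\Hb$ of $\C_p$. Applying this polymorphism to the edges $(h_1,h_2)$, $(h_0,h_2)$, $(h_0,h_1)$ gives the loop $(h_1,h_1)$, so $\Hb\not\to\T_3$. Hence $\C_p\not\leq\T_3$.
\end{proof}

\section{Proof of the Main Result}\label{sec:main}

We start with digraphs that have a directed cycle.

\begin{lemma}\label{lem:cyclic}
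Suppose that a shortest closed directed walk in $\G$ has length $n$, and let $p$ be a prime divisor of $n$. Then $\G\leq\C_p$.
\end{lemma}

\begin{proof}
Let $m=n/p$, and let $R\subseteq V^p$ be the relation defined by the pp-formula
\[
R(x_0,\dots,x_{p-1}):=\bigwedge_{i\in\Z_p}x_i\walk{m}x_{i+1}.
\]
Taking every $m$-th vertex of a closed directed walk of length $n$ shows that $R$ is non-empty. Since $m<n$, the relation $R$ contains no constant tuple. Therefore the shift $\sigma(x_0,\dots,x_{p-1})=(x_1,\dots,x_{p-1},x_0)$ permutes $R$ without fixed points. As $\sigma^p$ is the identity and $p$ is prime, all orbits of $\sigma$ on $R$ have size $p$.

Consider the $p$-th pp-power of $\G$ given by
\[
R(\bx)\wedge\bigwedge_{i\in\Z_p}(y_i\approx x_{i+1}).
\]
Its edges are the pairs $(\bx,\sigma(\bx))$ with $\bx\in R$. So it is a disjoint union of at least one copy of $\C_p$ and possibly some isolated vertices, and it is homomorphically equivalent to $\C_p$.
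\end{proof}

Now we turn to acyclic digraphs.

\begin{lemma}\label{lem:acyclic}
Suppose that a longest directed walk in $\G$ has length $k$. Then $\G$ is homomorphically equivalent to $\Pb_k$, or $\G\leq\T_3$.
\end{lemma}

\begin{proof}
First assume that all walks in $\G$ have net length at most $k$. Let $\ell(x)\in\{0,\dots,k\}$ be the largest net length of a walk ending in $x$. If $(x,y)$ is an edge, then extending walks along it in either direction gives $\ell(y)\geq\ell(x)+1$ and $\ell(x)\geq\ell(y)-1$. So $\ell$ is a homomorphism to $\Pb_k$. Since also $\Pb_k\to\G$, the two digraphs are homomorphically equivalent.

Otherwise, choose a shortest walk of net length greater than $k$, and let $w$ be its type. This walk is not directed, so $w$ has at least two runs. Let $\rho$ be a shortest run of $w$, and let $\alpha$ be the block of the same length consisting of the opposite letter. Every run next to $\rho$ is at least as long as $\rho$. If $\rho$ were the first or the last run, then $w$ would therefore begin with $\rho\alpha$ or end with $\alpha\rho$. Deleting this part of the walk would leave a shorter walk of the same net length. Hence $\rho$ has a neighbouring run on both sides, and
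\[
w=u\,\alpha\,\rho\,\alpha\,v
\]
for some possibly empty words $u$ and $v$. A walk of type $\rho$, read backwards, has type $\alpha$. So our walk has the form
\[
s\walk{u}a\walk{\alpha}b\xleftarrow{\,\alpha\,}c\walk{\alpha}d\walk{v}t.
\]
The word $u\alpha v$ is shorter than $w$ and has the same net length. Consequently,
\begin{equation}\label{eq:nowalk}
\G\text{ has no walk of type }u\alpha v.\tag{$\ast$}
\end{equation}

Let $\Hb$ be the second pp-power of $\G$ given by
\[
\Phi(x_1,x_2,y_1,y_2):=(x_1\walk{\alpha}y_2)\ \wedge\ \exists z\,(z\walk{u}y_1)\ \wedge\ \exists z'\,(x_2\walk{v}z').
\]
The walk above shows that $\Hb$ has edges from $(c,d)$ to $(a,d)$, from $(a,d)$ to $(a,b)$, and from $(c,d)$ to $(a,b)$. Thus $\T_3\to\Hb$.

Suppose that $\Hb$ has a directed walk of length three, and let its middle edge lead from $(x_1,x_2)$ to $(y_1,y_2)$. By the first edge, a walk of type $u$ ends in $x_1$. By the middle edge, $x_1\walk{\alpha}y_2$. By the last edge, a walk of type $v$ starts in $y_2$. Together these contradict~\eqref{eq:nowalk}. So directed walks in $\Hb$ have length at most two. Sending each vertex to the length of a longest directed walk ending in it is then a homomorphism $\Hb\to\T_3$. Hence $\G\leq\T_3$.
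\end{proof}

\begin{example}
For the oriented path $0\to1\to2\leftarrow3\to4\to5$ we have $k=2$ and $w={+}{+}{-}{+}{+}$, so each of $u$, $\alpha$, $v$ is the word $+$. The formula $\Phi$ says that $(x_1,y_2)$ is an edge, that $y_1$ is not a source, and that $x_2$ is not a sink. The copy of $\T_3$ has the vertices $(3,4)$, $(1,4)$, and $(1,2)$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Pb_1\not\leq\G$. By Lemma~\ref{lem:edge}, the digraph $\G$ is homomorphically equivalent neither to $\C_1$ nor to any $\Pb_k$. In particular, it has no loop. If $\G$ has a closed directed walk, then a shortest one has length at least two, and Lemma~\ref{lem:cyclic} gives $\G\leq\C_p$ for some prime $p$. If not, then no directed walk repeats a vertex. So there is a longest directed walk, and Lemma~\ref{lem:acyclic} gives $\G\leq\T_3$. This proves the first statement.

By Lemmata~\ref{lem:edge}(2) and~\ref{lem:antichain}, the digraphs $\T_3,\C_2,\C_3,\C_5,\dots$ form an antichain below $\Pb_1$. None of them is equivalent to $\Pb_1$, since it would then lie above the others. By the first statement, every digraph strictly below $\Pb_1$ lies below a member of this antichain. Hence its members are exactly the maximal elements strictly below $\Pb_1$.
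\end{proof}

\section{Concluding Remarks and Directions for Further Research}

Since $\T_3$ and the cycles $\C_p$ lie strictly below $\Pb_1$, the proof also identifies the digraphs on the first two levels.

\begin{observation}
A finite digraph can be pp-constructed from $\Pb_1$ if and only if it has a loop or is homomorphically equivalent to a directed path.
\end{observation}

Finiteness of $\G$ was used only once, to obtain a longest directed walk in the acyclic case.

\begin{observation}
Lemmata~\ref{lem:cyclic} and~\ref{lem:acyclic} hold, with the same proofs, for infinite digraphs. So the first statement of Theorem~\ref{thm:main} extends to every digraph that has a closed directed walk or whose directed walks have bounded length.
\end{observation}

The theorem does not require knowing exactly which digraphs lie below $\T_3$, or below a given $\C_p$, and our argument does not determine this. For these characterisations, in terms of Maltsev and cyclic polymorphisms, see~\cite{Starke}. That work also asks for the lower covers of $\T_3$. It would be interesting to know whether minimal walks can help with this question as well.

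\end{document}
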